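\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\win}{\mathrm{Win}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\lpo}{\mathrm{LPO}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\leqsW}{\leq_{\mathrm{sW}}}
\newcommand{\equivsW}{\equiv_{\mathrm{sW}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}

\title{Weihrauch degrees of determinacy via limits of finite games}
\author{Claude}
\date{Autonomous unpublished manuscript}

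\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Roux and Pauly that solving games with winning sets from level $n+1$ of the difference hierarchy is Weihrauch equivalent to the $n$-th jump of closed choice on Cantor space, and that deciding their winner is equivalent to the $n$-th jump of $\lpo$. The proof expresses the winner as an iterated limit of winners of finite games. It needs only the definition of the jump, and all its reductions are strong.
\end{abstract}

\section{Overview}
We study infinite two-player win/lose games with binary moves. For a pointclass $\Gamma$, the problem $\Det_\Gamma$ asks for a Nash equilibrium of such a game with winning set in $\Gamma$, and $\win_\Gamma$ asks who wins it. Write $\D_n$ for the $n$-th level of the difference hierarchy over the open sets, and $f^{[n]}$ for the $n$-th jump of $f$. The main result of \name{Le Roux} and \name{Pauly} \cite[Theorem 15]{lp} is:

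\begin{theorem*}
$\Det_{\D_{n+1}} \equivW \C_\Cantor^{[n]}$ and $\win_{\D_{n+1}} \equivW \lpo^{[n]}$ for all $n \in \N$.
\end{theorem*}

Their proof first classifies closed games, uniformizing work of \name{Cenzer} and \name{Remmel} \cite{cr}. It then climbs the hierarchy by decomposing the winning set, solving countably many subgames by an oracle, solving an open game above these, and gluing the strategies. The resulting compositional products and parallelizations have to be rewritten as jumps. The lower bounds pass through arithmetical omniscience principles, which have to be identified with jumps as well. The inductive step generalizes an argument of \name{Nemoto}, \name{MedSalem} and \name{Tanaka} \cite{nmt}, as does the later treatment in reverse mathematics by \name{Pacheco} and \name{Yokoyama} \cite{py}.

The proof below starts from the fact that an instance of $f^{[n]}$ is just an $n$-fold limit. We attach a deadline $t_k$ to each level $k$ of the winning condition, which makes the game finite, and show:

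\begin{theorem*}
The winner of the infinite game is $\lim_{t_{n+1}} \cdots \lim_{t_1}$ of the winner of the finite game with deadlines $t_1, \ldots, t_{n+1}$.
\end{theorem*}

The inner $n$ limits are those in the definition of the jump, and the outermost one is monotone and thus a question for $\lpo$. The same limits describe a closed set of equilibria. Hence one table of finite games gives both upper bounds at every level. There is no separate treatment of closed games, no decomposition or gluing, and no calculation with Weihrauch degrees. Determinacy is not assumed, but comes out of the proof.

Several ingredients are not ours. Labelling positions by backward induction is classical, cf.~\cite{gs}. The ranked games we use are known as weak parity games, and are usually solved by successive attractor computations (\name{L\"oding} and \name{Thomas} \cite{lt}, \name{Chatterjee} \cite{cha}); our partial limits play the part of attractor stages. For $n=0$, our closed set of equilibria is a variant of the one in \cite[Theorem 9]{lp}. The game in Lemma~\ref{lem:zero} is the quantifier game of \cite[Lemma 14]{lp} adapted to limits, and letting one player object to the other's claims is a common device, used e.g.~in \cite{py}. Our contribution is the limit formula, and the direct reductions in both directions that working with limits allows.

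\section{Fundamentals}
\subsection{Background on Weihrauch reducibility}
See \cite{bgp} for a survey. We write $f \leqsW g$ if names of $f$-instances can be computably turned into names of $g$-instances such that any solution to the latter, on its own, uniformly computes a solution to the former. Ordinary Weihrauch reducibility also permits access to the original instance in the last step, so it is implied by $\leqsW$.

The problem $\lpo$ asks whether a given $q \in \Baire$ equals $0^\N$. The problem $\C_\Cantor$ asks for a point in a given non-empty closed subset of $\Cantor$. An open set is named by a list, possibly with pauses, of words $v$ whose cylinders $v\Cantor$ have that set as their union. A closed set is named by a name of its complement.

An \emph{$n$-name} of $q \in \Baire$ is an array $p : \N^{n+1} \to \N$ with
\[ q(m) = \lim_{i_n} \cdots \lim_{i_1} p(m, i_1, \ldots, i_n), \]
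where each limit exists for all values of the remaining variables. The jump $f^{[n]}$, introduced in \cite{bgm}, is the problem $f$ with the input supplied as an $n$-name of an ordinary name. The following is standard.

\begin{observation}\label{obs:lift}
If $\Phi :\subseteq \Baire \to \Baire$ is computable, then from an $n$-name of $q \in \operatorname{dom}(\Phi)$ we can compute an $n$-name of $\Phi(q)$.
\begin{proof}
Let $\Phi'(p)(m,i)$ be the $m$-th output of $\Phi$ on input $p(\cdot,i)$ if this appears within $i$ steps, and $0$ otherwise. Each output depends on finitely many inputs, so $\lim \Phi'(p) = \Phi(\lim p)$ whenever the right side is defined. Apply this construction $n$ times.
\end{proof}
\end{observation}

\subsection{Background on games}
The positions of a game are the words $v \in \{0,1\}^*$. The players are numbered $0$ and $1$, and at $v$ player $d(v)$ appends a bit. A play $x \in \Cantor$ is won by the \emph{first player} if it lies in the winning set, and by the \emph{second player} otherwise. The input to $\Det_\Gamma$ and $\win_\Gamma$ consists of the turn function $d$ and a name of the winning set.

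A \emph{profile} is a map $s : \{0,1\}^* \to \{0,1\}$, regarded as a point of $\Cantor$. It \emph{wins for $i$ from $v$} if player $i$ wins every play through $v$ in which $i$ moves according to $s$ from $v$ onwards. A profile is a Nash equilibrium iff it wins for some player from the empty word $\varepsilon$. It is subgame-perfect iff from each position it wins for some player.

\subsection{The difference hierarchy}
A set in $\D_{n+1}$ is given by open sets $U_0, \ldots, U_n$. It contains $x$ iff the least $k$ with $x \in U_k$ has the parity of $n$, where we take $k = n+1$ if there is none.

Let the \emph{rank} $r(v)$ be the least $k$ such that a prefix of $v$ is among the first $|v|$ entries in the name of $U_k$, again with default value $n+1$. The rank never increases along a play $x$, and its final value is the number $k$ above. Conversely, any $r : \{0,1\}^* \to \{0, \ldots, n+1\}$ that never increases along plays describes a $\D_{n+1}$-set, via $U_k = \bigcup_{r(v) \leq k} v\Cantor$. Both translations are computable.

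We give the first player the number $n \bmod 2$. A game is then a pair $(d,r)$, and \emph{a play with final rank $k$ is won by player $k \bmod 2$}.

\section{The computational content of determinacy}
\subsection{From games to limits}
Fix a game $(d,r)$ with ranks at most $n+1$. For a labelling $g$ of positions by bits, let $\opt_v g$ be the maximum of $g(v0)$ and $g(v1)$ if $d(v) = 1$, and their minimum if $d(v) = 0$.

Given deadlines $\bt = (t_0, \ldots, t_{n+1}) \in \N^{n+2}$, call $v$ \emph{overdue} if $|v| \geq t_{r(v)}$. Stop the game at the first overdue position, and let the rank of that position determine the winner. When started at $v$, this finite game is won by
\[
F_\bt(v) := \begin{cases} r(v) \bmod 2 & \text{if $v$ is overdue,} \\ \opt_v F_\bt & \text{otherwise.} \end{cases}
\]
All words of length at least $\max \bt$ are overdue, so $F_\bt(v)$ is computable from the game, $\bt$ and $v$.

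\begin{lemma}\label{lem:monotone}
$F_\bt(v)$ is non-decreasing in $t_k$ for even $k$, and non-increasing in $t_k$ for odd $k$. It depends neither on $t_0$ nor on any $t_k$ with $k > r(v)$.
\begin{proof}
If raising $t_k$ makes a position cease to be overdue, then its old value was $k \bmod 2$. This is the least possible value for even $k$, and the greatest for odd $k$. As $\opt$ is monotone, the first claim follows by backward induction. For the second, positions of rank $0$ always have value $0$, and the recursion from $v$ meets no rank above $r(v)$.
\end{proof}
\end{lemma}

Monotone sequences of bits converge, and their limits remain monotone in the other variables. We may therefore define, for $0 \leq k \leq n+1$ and $t \in \N$,
\[
w(v) := \lim_{t_{n+1}} \cdots \lim_{t_0} F_\bt(v), \qquad
w_{k,t}(v) := \lim_{t_{k-1}} \cdots \lim_{t_0} F_{(t_0, \ldots, t_{k-1}, t, 0, \ldots, 0)}(v).
\]
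By Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:limit}
w(v) = \lim_t w_{k,t}(v) \qquad \text{if } r(v) \leq k.
\end{equation}
Whether a position of rank $k$ is overdue depends on $t_k$ only, and $\opt$ commutes with limits. Hence
\begin{equation}\label{eq:rec}
w_{k,t}(v) = \begin{cases} k \bmod 2 & \text{if $r(v) = k$ and $|v| \geq t$,} \\ \opt_v w_{k,t} & \text{if $r(v) = k$ and $|v| < t$.} \end{cases}
\end{equation}
Call a profile $s$ \emph{prompt} if $w_{k,t}(v\,s(v)) = w_{k,t}(v)$ whenever $r(v) = k$ and $|v| < t$.

\begin{lemma}\label{lem:prompt}
Prompt profiles exist, and each of them wins for $w(v)$ from every position $v$.
\begin{proof}
Let $r(v) = k$. The bit sequences $(w_{k,t}(v0))_t$ and $(w_{k,t}(v1))_t$ are monotone in the same direction, so one lies pointwise below the other. Thus a single move attains $\opt_v w_{k,t}$ for all $t$. By \eqref{eq:rec}, choosing such a move at every $v$ gives a prompt profile.

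Now let $s$ be prompt. At any position $u$, the equations
\begin{equation}\label{eq:keep}
g(u) = \opt_u g = g(u\,s(u))
\end{equation}
hold for $g = w_{r(u),t}$ with $t > |u|$, and so by \eqref{eq:limit} also for $g = w$. If \eqref{eq:keep} holds, $g(u) = i$, and player $i$ follows $s$, then the next position has label $i$ too: either $i$ moves to $u\,s(u)$, or the opponent moves and both successors have label $i$.

Consider a play through $v$ in which $i := w(v)$ follows $s$ from $v$ onwards. Then $w = i$ at all its positions beyond $v$. Pick such a position $u$ at which the rank has reached its final value $k$. By \eqref{eq:limit} there is $t > |u|$ with $w_{k,t}(u) = i$. This label persists along the play up to the position of length $t$, where by \eqref{eq:rec} it equals $k \bmod 2$. So $i$ wins the play.
\end{proof}
\end{lemma}

In particular, the game is determined and its winner is $w(\varepsilon)$. This is the limit formula from the Overview.

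\begin{lemma}\label{lem:upper}
$\Det_{\D_{n+1}} \leqsW \C_\Cantor^{[n]}$ and $\win_{\D_{n+1}} \leqsW \lpo^{[n]}$.
\begin{proof}
Since $t_0$ is irrelevant, each $w_{k,t}(v)$ is an iterated limit of values of $F$ over at most the $n$ variables $t_1, \ldots, t_n$. Padding with dummy variables, we compute from the game an $n$-name of the table of all values $r(v)$ and $w_{k,t}(v)$. By Observation~\ref{obs:lift}, it suffices to compute instances of $\C_\Cantor$ and $\lpo$ from this table.

Promptness is a list of conditions read off the table, each concerning one bit of the profile. So we can compute the closed set of prompt profiles. By Lemma~\ref{lem:prompt}, it is non-empty and consists of equilibria.

Let $q(t) := 1$ if $w_{n+1,t}(\varepsilon) = n \bmod 2$, and $q(t) := 0$ otherwise. By Lemma~\ref{lem:monotone}, $q$ is non-decreasing. By \eqref{eq:limit} and Lemma~\ref{lem:prompt}, the first player thus wins iff $q \neq 0^\N$.
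\end{proof}
\end{lemma}

\subsection{From limits to games}

\begin{lemma}\label{lem:zero}
From an $n$-name $p$ of $q$ we can compute a game $H_n(p)$ with ranks at most $n+1$, in which the second player has a winning strategy if $q = 0^\N$, and the first player has one otherwise. Its turn function depends only on $n$.
\begin{proof}
The words $0^e$ have rank $n+1$ and belong to the first player, who thus loses unless he moves to some $0^e1$. For $n = 0$, all words with prefix $0^e1$ belong to him too, and have rank $0$ if $q(e) \neq 0$ and rank $1$ otherwise.

For $n > 0$, write $q(m) = \lim_i q'(m,i)$, where $q'$ results from taking the inner $n-1$ limits of $p$. For $e = \langle m,j \rangle$, let $q_e(i) := 1$ if $q'(m,j+i) = 0$, and $q_e(i) := 0$ otherwise. Then $q \neq 0^\N$ iff $q_e = 0^\N$ for some $e$. Applying the same test to the entries of $p$ gives an $(n-1)$-name $p_e$ of $q_e$. From $0^e1$ onwards, play $H_{n-1}(p_e)$. The first player of $H_n(p)$ has number $n \bmod 2$, and so is the second player of $H_{n-1}(p_e)$. By induction he wins that subgame if $q_e = 0^\N$, and his opponent wins it otherwise. The claim follows.
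\end{proof}
\end{lemma}

\begin{lemma}\label{lem:lower}
$\lpo^{[n]} \leqsW \win_{\D_{n+1}}$ and $\C_\Cantor^{[n]} \leqsW \Det_{\D_{n+1}}$.
\begin{proof}
The first reduction is Lemma~\ref{lem:zero}. For the second, we are given an $n$-name of a name of a non-empty closed set $A$. For a word $u$, let $q_u(m) := 1$ if the $m$-th entry in the name of $A$ is a prefix of $u$, and $q_u(m) := 0$ otherwise. Testing entrywise, we compute $n$-names $p_u$ of the $q_u$. We have $x \in A$ iff $q_u = 0^\N$ for all non-empty prefixes $u$ of $x$.

The game proceeds in rounds, at rank $n+1$. In each round the second player names a bit, and the first player replies $0$ to continue or $1$ to object. If he objects after she has named the bits $u$, they go on to play $H_n(p_u)$. If he never objects, the final rank is $n+1$ and she wins.

She has a winning strategy, namely to spell out a point of $A$ and to answer an objection by Lemma~\ref{lem:zero}. So every equilibrium $s$ wins for her. Compute from $s$ the sequence $x$ that she spells out if he never objects. As he could object after any non-empty prefix $u$ of $x$, she wins $H_n(p_u)$, and hence $q_u = 0^\N$. Thus $x \in A$.
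\end{proof}
\end{lemma}

\begin{theorem}\label{thm:main}
$\Det_{\D_{n+1}} \equivsW \C_\Cantor^{[n]}$ and $\win_{\D_{n+1}} \equivsW \lpo^{[n]}$ for all $n \in \N$.
\begin{proof}
Combine Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}
\end{theorem}

The theorem remains true if the players must alternate. Only the lower bounds need a comment. Replace each move by a pair of bits, one from each player, of which only the bit of the original mover counts, and update the rank after each pair. A winning strategy for the original game wins the padded game by ignoring the extra bits. A winning strategy for the padded game yields one for the original game by pretending that the opponent's extra bits are $0$. This translation uses only the turn function, which in Lemma~\ref{lem:lower} depends only on $n$.

\begin{corollary}
Finding a subgame-perfect equilibrium of a win/lose game with winning set in $\D_{n+1}$ is strongly Weihrauch equivalent to $\C_\Cantor^{[n]}$.
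\begin{proof}
The profiles found in Lemma~\ref{lem:upper} are subgame-perfect by Lemma~\ref{lem:prompt}, and Lemma~\ref{lem:lower} works with any equilibrium.
\end{proof}
\end{corollary}

\section{Conclusions and Outlook}
The limit formula shows why each level of the difference hierarchy costs one jump: it contributes one deadline, and removing a deadline takes one limit. As these limits are monotone in alternating directions, the first player wins iff
\[ \exists t_{n+1} \, \forall t_n \, \exists t_{n-1} \cdots \ \ F_{(0,t_1,\ldots,t_{n+1})}(\varepsilon) = n \bmod 2 . \]

Finite branching is needed both to make $F$ computable and to let $\opt$ commute with limits, so the argument does not carry over to games on Baire space. We have not treated the results of \cite{lp} on games with more than two outcomes, or the transfinite levels of the difference hierarchy. For the latter, a natural attempt would be to use one deadline for each ordinal rank.

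\end{document}
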